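\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bt}{\mathbf{t}}

\title{Optimal Control of Multi-Agent Systems\\ with Delays and Limited Data Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a team of continuous-time linear plants with independent Gaussian disturbances, noisy local sensors, and a common quadratic cost. Each agent broadcasts at a finite rate, and its messages reach the others after known heterogeneous delays. We determine the minimum cost over all nonlinear, randomized, and interactive coding and control policies. It equals the cost with unlimited rates plus the value of one semidefinite program per agent, in that agent's own state dimension. A linear time-invariant policy attains the minimum on white Gaussian channels with feedback, although the information structure is not partially nested and every encoder can also act on its plant. On noiseless packet links, the formula is tight within a factor of $13$ in rate and a factor of $2$ in excess cost, whatever the number of agents, their dimensions, and the delays.
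\end{abstract}

\section{Introduction}

Agents that cooperate over a network learn each other's measurements late and imperfectly. Delay alone is well understood in the linear quadratic Gaussian (LQG) setting. Kashyap and Lessard~\cite{KL} found the optimal controller for dynamically decoupled agents that exchange real-valued signals with a processing delay. They closed by observing that their cost is a lower bound for implementations with limited bandwidth. In this article we find the optimal cost and controller when the data rates are finite.

The aggregate dynamics are
\begin{equation}\label{plant}
dx=(Ax+Bu)\,dt+B_w\,dw,\qquad dy=C_yx\,dt+D_y\,dw,\qquad z=Cx+Du,
\end{equation}
where $w$ is a standard Brownian motion. The signals $x,u,y,w$ are partitioned among $N$ agents, and $A,B_w,C_y,D_y$ are block-diagonal. The matrices $C$ and $D$ may be dense, so the cost couples all agents. In~\cite{KL}, $B$ is block-diagonal too. We also allow \emph{remote controllers}, which have no sensor and act on other agents' plants.

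Agent $i$ broadcasts a message process $m_i$ of rate $R_i$, which reaches Agent $j$ after a delay $\tau_{ij}$. An agent's messages and inputs may be arbitrary causal functions of its measurements and the messages it has received. The goal is to minimize the time average of $\E|z|^2$.

Finite rates remove the structure that makes the problem in~\cite{KL} convex. A receiver never learns all that the sender knew, so the information is not partially nested. Moreover, an agent can spend control effort to make its state easier to describe. In Witsenhausen's counterexample~\cite{Wit68}, this is what allows nonlinear policies to beat linear ones.

\textbf{Main contribution.} We prove that a linear policy is nevertheless optimal, and that the optimal cost is
\[
J^\star=\tr(CYC^\top)+\sum_i\tr(L_i^\top X_iL_i).
\]
Here $Y$ and $L_i$ come from the local Kalman filters. Apart from a degenerate case, which we handle by a reduction of the state, $X_i$ solves the convex program
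\begin{equation}\label{intro}
\min_{X\succ\Xi_i}\ \tr(L_i^\top XL_i)\quad\text{subject to}\quad
\Ric_i(X)\succeq0,\quad \tr\bigl((X-\Xi_i)^{-1}\Ric_i(X)\bigr)\le2R_i .
\end{equation}
The operator $\Ric_i$ is the Riccati operator of Agent $i$ acting alone. The matrix $\Xi_i$ is the cost matrix with unlimited rates, and it carries all the dependence on the graph and the delays. The lower bound holds for every protocol with the given information rates. It is attained exactly on white Gaussian channels with feedback, and within universal constants on packet links.

Section~\ref{sec:prelim} states the problem, and Section~\ref{sec:opt} presents its solution. Section~\ref{sec:agent} interprets the controller and implements it with packets. Section~\ref{sec:cost} compares the cost of a finite rate with the cost of delay and gives an example. The proofs are in the appendices.

\subsection{Literature review}

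With unlimited rates, partial nestedness makes linear policies optimal~\cite{HC}, and quadratic invariance makes their synthesis convex~\cite{RL}. The explicit solution in~\cite{KL} combines these facts with the loop-shifting method of~\cite{MPS}. Local and remote controllers linked by erasure channels with real-valued packets are treated in~\cite{AON}. You and Zhang~\cite{YZ} optimize which variables to share, under conditions that preserve partial nestedness. None of these works limits the precision of a message.

With finite rates, the theory is most complete for one encoder and one controller~\cite{YB}. The rate needed for stability is known~\cite{NE}. Linear coding is optimal for scalar or suitably matched plants over Gaussian channels~\cite{BB,TSM}. The least directed information needed for a given cost is a semidefinite program (SDP)~\cite{TEM}. See~\cite{KH,ACK} for bounds beyond the Gaussian case and~\cite{STKH} for side information. In continuous time, Tanaka, Skoglund, and Ugrinovskii~\cite{TSU} derived an SDP for the best linear sensor, and~\cite{COT} uses such a program to bound bit rates. These are the closest earlier results. In all of them, the encoder has no actuator.

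Less is known with more terminals. Li, Tanaka, and Kim~\cite{LTK} give lower bounds for several encoders and one controller, which need not be tight. Park and Sahai~\cite{PS} solve a scalar two-controller problem with implicit communication up to a constant factor. To our knowledge, the exact rate--cost function has not previously been found for a team of vector plants whose agents both encode and actuate.

Our proof borrows several ideas. We describe protocols by a product density, as in Witsenhausen's static reduction~\cite{Wit88}. The resulting conditional independence is the rectangle property of communication complexity~\cite{BJKS}, which we apply on consistent cuts~\cite{CL}. We differentiate entropy as in de Bruijn's identity~\cite{Stam}. Adding an auxiliary Gaussian noise, or choosing one from optimality conditions, goes back to~\cite{Oz,WSS}. The main new step is Lemma~\ref{lem:entropy}. It shows that the entropy of a \emph{controlled} state, smoothed by such a noise, produces exactly the Lagrangian of~\eqref{intro}.

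\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} Information and rates are in nats unless bits are specified. We write $I(\cdot\,;\cdot)$ for mutual information, $\Ent$ for differential entropy, and $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and nuclear norms. Random variables take values in Polish spaces. Empty matrices are allowed.

\paragraph{Block indexing.} We write $A_i$ and $B_i$ for the $i$th diagonal blocks of $A$ and $B$, and $C_i$ and $D_i$ for the $i$th block columns of $C$ and $D$. The matrix $E_i$ embeds the state of Agent $i$ in the global state. An agent may lack an actuator. A \emph{remote controller} has only an actuator: it has no state, sensor, private randomness, or transmitter. Sums over $i$ run over the agents that have a plant.

\subsection{Delay}

The delays $\tau_{ij}\in[0,\infty]$ satisfy $\tau_{ii}=0$ and $\tau_{ik}\le\tau_{ij}+\tau_{jk}$. The graphs of~\cite{KL} are the case $\tau_{ij}\in\{\tau,\infty\}$ for $i\ne j$. The \emph{descendants} of $i$ are the agents $j$ with $\tau_{ij}<\infty$, including $i$. An off-diagonal block $B_{ij}$ may be nonzero only if $j$ is a remote controller and $\tau_{ki}\le\tau_{kj}$ for all $k\neq j$. Thus each agent can compute every input applied to its plant.

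Let $\omega_i$ consist of $x_i(0)$, $w_i$, and a private random seed. The $\omega_i$ are independent of each other and of a public seed. Let $\mathcal Y^i_t$ be the $\sigma$-field generated by the private seed and by $y_i$ on $[0,t]$, with the known response to $u$ subtracted.

Messages start from $m_i(0)=0$. For $\bt\in[0,\infty)^N$, let $\M_{\bt}$ be generated by the public seed and by each $m_i$ on $[0,t_i]$. We call $\bt$ a \emph{cut} if $t_i\ge t_j-\tau_{ij}$ for all $i,j$. Constant vectors $t\mathbf 1$ are cuts, and so are entrywise maxima and minima of cuts. By the triangle inequality, $\mathbf c(j,t)=((t-\tau_{ij})^+)_{i}$ is a cut. We put
\[
\M_t=\M_{t\mathbf 1},\qquad \M^j_t=\M_{\mathbf c(j,t)},\qquad \mathcal I^j_t=\mathcal Y^j_t\vee\M^j_t .
\]
So $\M_t$ describes all messages sent by time $t$, and $\mathcal I^j_t$ is what Agent $j$ knows at that time.

\subsection{Channels}

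We have two kinds of channel in mind.

\emph{(a) White Gaussian channel with feedback.} Here $dm_i=\theta_i\,dt+d\beta_i$, where the $\beta_i$ are standard vector Brownian motions, independent of each other, of the $\omega_i$, and of the public seed. The dimension of $\beta_i$ is unrestricted. The input $\theta_i$ is progressively measurable for $\mathcal I^i$, has finite mean energy on finite intervals, and satisfies $\limsup_T\frac1{2T}\E\int_0^T|\theta_i|^2dt\le R_i$. The capacity is $R_i$. All listeners, including the sender, see the same output $m_i$.

\emph{(b) Packet link.} At fixed times with no finite accumulation point, Agent $i$ sends a word from a prefix-free binary code. The code may depend on the public seed. The word may depend on the seeds known to the agent, its measurements, and messages received strictly earlier. The long-run mean number of bits per unit time is at most $R_i/\ln2$.

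The lower bound needs only the following property, which says that each message is generated from its sender's information.

\begin{defn}[Protocol]\label{def:protocol}
A \emph{protocol} is a joint law $\mathbb P$ of $\omega=(\omega_i)$, the public seed, and the messages such that, for every cut $\bt$,
\begin{equation}\label{density}
d\mathbb P=\prod_i\Lambda_i(t_i)\,d\mathbb Q\quad\text{on }\sigma(\omega)\vee\M_{\bt}.
\end{equation}
Here $\Lambda_i(t)\ge0$ is $\mathcal I^i_t$-measurable and $\Lambda_i(0)=1$. Under the reference law $\mathbb Q$, the $\omega_i$ have their given laws and are independent of each other and of the public seed and messages. We also require the completed filtration $(\M_t)$ to be right-continuous. The \emph{information rate} of Agent $i$ is $\limsup_T\frac1T I(\omega_i;\M_T)$.
\end{defn}

\begin{lem}\label{lem:channels}
Every scheme on channels (a), or on links (b), is a protocol in which the information rate of Agent $i$ is at most $R_i$.
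\end{lem}
\begin{proof} See Appendix~\ref{app:channels}. \end{proof}

\subsection{Problem statement}

A \emph{policy} consists of a protocol and inputs $u_j$ that are progressively measurable for $\mathcal I^j$. It is \emph{admissible} if $\E\int_0^T|u|^2dt<\infty$ for all $T$ and $\E|x(T)|^2=o(T)$. Given finite rates $R_i$, we seek to
\begin{equation}\label{problem}
\begin{aligned}
\text{minimize}\quad& J=\limsup_{T\to\infty}\frac1T\int_0^T\E|z|^2\,dt\\
\text{over}\quad&\text{admissible policies with information rates at most }R_i .
\end{aligned}
\end{equation}

\begin{assumption}\label{ass}
(i) $D^\top D\succ0$, and $\left[\begin{smallmatrix}A-sI&B\\C&D\end{smallmatrix}\right]$ has full column rank for all imaginary $s$.
(ii) For each $i$, the restriction of $(A,B)$ to the states and inputs of the descendants of $i$ is stabilizable.
(iii) $D_yD_y^\top\succ0$, $(A,C_y)$ is detectable, and $\left[\begin{smallmatrix}A-sI&B_w\\C_y&D_y\end{smallmatrix}\right]$ has full row rank for all imaginary $s$.
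\end{assumption}

When $B$ is block-diagonal, these are the assumptions of~\cite{KL}.

\subsubsection{Riccati equations}

Let $Y$ be the stabilizing solution of the filtering Riccati equation~\cite{ZDG}. It is block-diagonal, and we take $x(0)\sim\mathcal N(0,Y)$ so that the local Kalman filters are time-invariant. They are
\begin{equation}\label{kalman}
d\bar x=(A\bar x+Bu)\,dt+L\,d\nu,\qquad d\nu=(D_yD_y^\top)^{-1/2}(dy-C_y\bar x\,dt),\qquad\bar x(0)=0,
\end{equation}
where $L=(YC_y^\top+B_wD_y^\top)(D_yD_y^\top)^{-1/2}$ has diagonal blocks $L_i$. The innovation $\nu_i$ is a standard Brownian motion that depends only on $\omega_i$. Each pair $(A_i,L_i)$ is stabilizable because the filter is stable. We put $W_i=L_iL_i^\top$.

The local gain and Riccati operator of Agent $i$ are
\begin{align*}
F_i(X)&=-(D_i^\top D_i)^{-1}(B_i^\top X+D_i^\top C_i),\\
\Ric_i(X)&=A_i^\top X+XA_i+C_i^\top C_i-F_i(X)^\top D_i^\top D_iF_i(X).
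\end{align*}
Completing the square gives, for all $\xi$ and $\eta$,
\begin{equation}\label{square}
|C_i\xi+D_i\eta|^2+2\xi^\top X(A_i\xi+B_i\eta)=|D_i(\eta-F_i(X)\xi)|^2+\xi^\top\Ric_i(X)\xi .
\end{equation}
The delays enter through the team's best response to a disturbance $\xi$ at Agent $i$:
\begin{equation}\label{Xi}
\xi^\top\Xi_i\xi=\min_{x,u\in L^2}\Bigl\{\int_0^\infty\!|Cx+Du|^2dt:\ \dot x=Ax+Bu,\ x(0)=E_i\xi,\ u_j(t)=0\text{ for }t<\tau_{ij}\Bigr\}.
\end{equation}
Define $G_i=\Ric_i(\Xi_i)$ and $\bar A_i=A_i+B_iF_i(\Xi_i)$.

\begin{lem}\label{lem:Xi}
Problem~\eqref{Xi} has a unique minimizer $(\mathcal X_i(t)\xi,\mathcal U_i(t)\xi)$, and it decays exponentially. There is a constant $c$ such that, for all $T\ge0$, every trajectory on $[0,T]$ that obeys the constraints in~\eqref{Xi} satisfies
\begin{equation}\label{finite}
\int_0^T|Cx+Du|^2dt+c|x(T)|^2\ge\xi^\top\Xi_i\xi .
\end{equation}
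Moreover, $G_i\succeq0$ and $(\bar A_i,G_i)$ is detectable.
\end{lem}
\begin{proof} See Appendix~\ref{app:Xi}, which also shows how to compute $\Xi_i$. \end{proof}

We write $\mathcal U_{ji}$ for the $j$th block row of $\mathcal U_i$, and we put
\[
J_\infty=\tr(CYC^\top)+\sum_i\tr(\Xi_iW_i).
\]
For the graphs of~\cite{KL}, this is the optimal cost with unlimited rates found there.

\section{Optimal Controller}\label{sec:opt}

\subsection{A convex program for each agent}

We first discard the modes that an agent can handle without help. Let the rows of $V_i$ be an orthonormal basis for the orthogonal complement of the unobservable subspace of $(\bar A_i,G_i)$. If the pair is observable, we can take $V_i=I$. Define
\begin{gather*}
\sA_i=V_i\bar A_iV_i^\top,\quad \sB_i=V_iB_i(D_i^\top D_i)^{-1/2},\quad \sG_i=V_iG_iV_i^\top,\quad \sL_i=V_iL_i,\quad\sW_i=\sL_i\sL_i^\top,\\
\Rr_i(S)=\sA_i^\top S+S\sA_i-S\sB_i\sB_i^\top S+\sG_i,\qquad r_i(S)=\tfrac12\tr\bigl(S^{-1}\Rr_i(S)\bigr).
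\end{gather*}
Then $(\sA_i,\sG_i)$ is observable, $(\sA_i,[\sB_i\ \sL_i])$ is stabilizable, and
\[
V_i\bar A_i=\sA_iV_i,\qquad \Ric_i(\Xi_i+V_i^\top SV_i)=V_i^\top\Rr_i(S)V_i.
\]
The \emph{excess cost} of Agent $i$ at rate $R$ is
\begin{equation}\label{program}
\Delta_i(R)=\min\bigl\{\tr(\sW_iS):\ S\succ0,\ \Rr_i(S)\succeq0,\ r_i(S)\le R\bigr\}.
\end{equation}
The map $\Rr_i$ is matrix concave, and
\[
r_i(S)=\tr\sA_i-\tfrac12\tr(\sB_i^\top S\sB_i)+\tfrac12\tr(\sG_iS^{-1})
\]
is convex. So~\eqref{program} is a convex program. By Schur complements, its constraints are equivalent to
\begin{gather*}
\begin{bmatrix}\sA_i^\top S+S\sA_i+\sG_i&S\sB_i\\ \sB_i^\top S&I\end{bmatrix}\succeq0,\qquad
\begin{bmatrix}Q&\sG_i^{1/2}\\ \sG_i^{1/2}&S\end{bmatrix}\succeq0,\\
2\tr\sA_i-\tr(\sB_i^\top S\sB_i)+\tr Q\le2R
\end{gather*}
for some $Q$, together with $S\succ0$. It is therefore an SDP.

Let $R_i^{\min}$ be the sum of the real parts of the unstable eigenvalues of $A_i$ that are uncontrollable from $B_i$, counted with multiplicity. Without remote controllers, $R_i^{\min}=0$.

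\begin{lem}\label{lem:sdp}
The infimum of $r_i(S)$ over $S\succ0$ with $\Rr_i(S)\succeq0$ is $R_i^{\min}$. For $R>R_i^{\min}$, program~\eqref{program} is strictly feasible and its minimum is attained. If $\sL_i\ne0$, the Lagrange multiplier of the constraint $r_i(S)\le R$ is positive. Finally, $\Delta_i(R)\to0$ as $R\to\infty$.
\end{lem}
\begin{proof} See Appendix~\ref{app:sdp}. \end{proof}

\subsection{Optimal controller with limited rates}

For $R_i>R_i^{\min}$, let $S_i$ solve~\eqref{program} with $R=R_i$, and let $\lambda_i$ be the multiplier of the rate constraint. Define $X_i$, $F_i$, and $H_i$ by
\[
X_i=\Xi_i+V_i^\top S_iV_i,\qquad F_i=F_i(X_i),\qquad H_i^\top H_i=\frac2{\lambda_i}\Ric_i(X_i).
\]
If $\sL_i$ is zero or empty, take for $S_i$ the stabilizing solution of $\Rr_i(S)=0$, and take $H_i=0$.

\begin{thm}\label{thm:main}
Suppose Assumption~\ref{ass} holds and $R_i>R_i^{\min}$ for all $i$. The minimum in~\eqref{problem} is
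\begin{equation}\label{Jstar}
J^\star=J_\infty+\sum_i\Delta_i(R_i).
\end{equation}
The Riccati equation
\begin{equation}\label{P}
(A_i+B_iF_i)P_i+P_i(A_i+B_iF_i)^\top+W_i-P_iH_i^\top H_iP_i=0
\end{equation}
has a stabilizing solution. With $\Gamma_i=P_iH_i^\top$ and $e_i(0)=0$, the following policy attains $J^\star$ on white Gaussian channels of capacities $R_i$:
\begin{equation}\label{policy}
\begin{aligned}
de_i&=(A_i+B_iF_i)e_i\,dt+L_i\,d\nu_i-\Gamma_i\,dm_i,\qquad \theta_i=H_ie_i,\\
u_j(t)&=F_je_j(t)+\sum_i\int_0^t\mathcal U_{ji}(t-s)\,\Gamma_i\,dm_i(s).
\end{aligned}
\end{equation}
The term $F_je_j$ is absent for a remote controller. If instead $R_i<R_i^{\min}$ for some $i$, then no admissible policy with these rates has finite cost.
\end{thm}
\begin{proof} See Appendix~\ref{app:main}. \end{proof}

\begin{rem}
As the rates grow, $J^\star$ tends to $J_\infty$. With one sensor and one remote controller, $\sB_i$ is empty. Then $R_i^{\min}$ is the classical data-rate threshold, and~\eqref{program} is the transpose of the program in~\cite{TSU}, with the roles of noise covariance and cost weight exchanged. The transposition matters when there is a local actuator. Written in terms of the error covariance $P$ and the local gain $F$, the rate contains the term $\tr(B_iF)$, which is not convex in the usual variables $(P,FP)$.
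\end{rem}

\section{Agent-level controllers}\label{sec:agent}

\subsection{Interpretation of optimal controller}

Each agent runs three linear blocks. The first is its local Kalman filter~\eqref{kalman}. The second maintains $e_i$, which in steady state is the part of the estimate $\bar x_i$ that the messages have not revealed. The agent transmits $H_ie_i$ and regulates $e_i$ with the gain $F_i$. The third block is the optimal controller for unlimited rates, driven by the decoded increments $\Gamma_i\,dm_i$ in place of $L_i\,d\nu_i$. The kernel $\mathcal U_{ji}$ vanishes on $[0,\tau_{ij})$ and is a matrix exponential response after the largest finite delay. So it is the sum of a finite impulse response block and a delayed finite-dimensional system.

\begin{rem}
Coding and control cannot be designed separately, since $F_i$ depends on $R_i$. The design does separate across agents. Changing one rate changes only that agent's $F_i$, $H_i$, and $\Gamma_i$. Also, an optimal encoder ignores all incoming messages from other agents, so interaction brings no gain.
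\end{rem}

\subsection{Implementation with packets}

\begin{thm}\label{thm:packets}
Consider the setting of Theorem~\ref{thm:main}, with $R_i>R_i^{\min}$. Choose periods $h_i>0$ and put $\ell_i=R_ih_i/\ln2$. There is an admissible policy, using a public seed, in which Agent $i$ sends one packet per period, of mean length at most $\ell_i+\log_2(1+\ell_i)+5$ bits, and
\[
J\le J_\infty+\sum_ie^{2R_ih_i}\Delta_i(R_i).
\]
Consequently, if $R_i>13R_i^{\min}$ for all $i$, the infimum $J_{\rm pkt}$ of the cost on packet links of rates $R_i$ satisfies
\[
\sum_i\Delta_i(R_i)\le J_{\rm pkt}-J_\infty\le2\sum_i\Delta_i(R_i/13).
\]
\end{thm}
\begin{proof} See Appendix~\ref{app:packets}. \end{proof}

\section{Characterizing the cost}\label{sec:cost}

Formula~\eqref{Jstar} splits the cost into a part due to sensing and delay and one part for each transmitter. Each $\Delta_i$ is convex, so dividing a shared capacity among the agents is a convex problem.

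Rate and delay can also be compared directly. Increase all outgoing delays of Agent $i$ by $\delta$. In~\eqref{Xi}, the agent then acts alone for an extra time $\delta$, so $d\Xi_i/d\delta=\Ric_i(\Xi_i)$. The added cost is $\delta\|G_i^{1/2}L_i\|_F^2+O(\delta^2)$.

\begin{cor}\label{cor:high}
We have $\lim_{R\to\infty}2R\,\Delta_i(R)=\|G_i^{1/2}L_i\|_*^2$.
\end{cor}
\begin{proof} See Appendix~\ref{app:high}. \end{proof}

For an agent with a scalar measurement, the two norms agree. To first order, a rate $R$ then costs the same as an extra delay of $1/(2R)$, whatever the plant. With $p$ measurements, the equivalent delay lies between $1/(2R)$ and $p/(2R)$.

\subsection{Synchronization example}

Consider two integrators $dx_i=u_i\,dt+dw_i'$ with measurements $dy_i=x_i\,dt+dw_i''$ and cost
\[
|z|^2=x_1^2+x_2^2+4(x_1-x_2)^2+u_1^2+u_2^2 .
\]
Each agent transmits at rate $R$ with delay $\tau$. Then $Y=I$, $L_i=1$, and $\Ric_i(X)=5-X^2$. The centralized Riccati solution has diagonal entries $2$, so
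\[
\Xi=\sqrt5\,\tanh\bigl(\sqrt5\,\tau+\operatorname{artanh}(2/\sqrt5)\bigr).
\]
The rate constraint is active and reads $5-X^2=2R(X-\Xi)$. Hence
\[
X=\sqrt{R^2+2R\,\Xi+5}-R,\qquad J^\star=10+2X.
\]
The gains are $F_i=-X$, $H_i=2\sqrt{R(X+R)}$, and $\Gamma_i=\sqrt{R/(X+R)}$. As $R$ falls from infinity to zero, the local gain $X$ rises from $\Xi$ to $\sqrt5$, the gain of an isolated agent. An agent that can say less corrects more of its own error.

\section{Conclusion}

We found the exact minimum LQG cost of a multi-agent system as a function of its communication graph, delays, and data rates, together with a linear policy that attains it. The solution requires one small SDP per agent in addition to Riccati equations.

The result has limits. The disturbances must be independent across agents, and one agent's state may not enter another's dynamics. Exact attainment uses a broadcast channel whose output the sender sees, and on packet links we determine the cost only up to constants. We have not treated the boundary case $R_i=R_i^{\min}$. A natural next problem is a network with a separate capacity on each link, where relays may gain by combining messages.

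\appendix
\section*{Appendices}

\section{Protocols and proof of Lemma~\ref{lem:channels}}\label{app:channels}

\begin{lem}\label{lem:cut}
For any protocol and any cut $\bt$, the following hold.
\begin{enumerate}
\item[(i)] Given $\M_{\bt}$, the $\omega_i$ are independent, and the conditional law of $\omega_i$ is $\M^i_{t_i}$-measurable.
\item[(ii)] The increments of $\nu_i$ after $t_i$ are independent of $\M_{\bt}\vee\bigvee_k\mathcal Y^k_{t_k}$.
\item[(iii)] The error $x(t)-\bar x(t)$ has law $\mathcal N(0,Y)$ and is independent of $\bigvee_k\mathcal I^k_t$.
\end{enumerate}
\end{lem}
\begin{proof}
The factor $\Lambda_i(t_i)$ depends only on $\omega_i$ and $\M^i_{t_i}$, and $\M^i_{t_i}\subseteq\M_{\bt}$. By Bayes' rule, the conditional law of $\omega$ is the product of the priors reweighted by $\Lambda_i(t_i)/\hat\Lambda_i(t_i)$, where $\hat\Lambda_i$ is the integral of $\Lambda_i$ over $\omega_i$. This gives (i). The innovations and the filter error are functions of $\omega$, so (ii) and (iii) hold under $\mathbb Q$. They persist under $\mathbb P$, because the density~\eqref{density} is measurable with respect to the conditioning $\sigma$-field.
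\end{proof}

We now prove Lemma~\ref{lem:channels}. For channels (a), let the $m_i$ be independent Brownian motions under $\mathbb Q$. Put
\[
\Lambda_i(t)=\exp\Bigl(\int_0^t\theta_i^\top dm_i-\frac12\int_0^t|\theta_i|^2ds\Bigr),
\]
with the value zero once the second integral diverges. For constant cuts, \eqref{density} is Girsanov's formula for diffusion-type processes with finite energy~\cite[\S7.2]{LS}. For a cut $\bt\le T\mathbf1$, move from $0$ to $\bt$ through the cuts $\bt\wedge s\mathbf1$, and then to $T\mathbf1$ through the cuts $\bt\vee s\mathbf1$. Along this path, $\prod_i\Lambda_i$ is a nonnegative $\mathbb Q$-local martingale for the filtration generated by $\omega$ and the messages. It starts at one and ends with mean one, so it is a martingale. This proves~\eqref{density}. Also $\E\log\Lambda_i(T)=\frac12\E\int_0^T|\theta_i|^2dt$.

For links (b), let the words be independent under $\mathbb Q$ given the public seed. By Kraft's inequality, we can give each codeword of length $\ell$ probability at least $2^{-\ell}$. Let $\Lambda_i(t)$ be the indicator that the words of Agent $i$ up to time $t$ agree with its encoder, divided by their $\mathbb Q$-probability. Within a cut, each word is computed from earlier words of the cut, so exactly one transcript agrees with all encoders. This proves~\eqref{density}. Also, $\E\log\Lambda_i(T)$ is at most $\ln2$ times the mean number of bits sent.

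In both cases the completed message filtration is right-continuous, and $\E_{\mathbb Q}\prod_{k\ne i}\Lambda_k(T)\le1$. Hence $\E[1/\hat\Lambda_i(T)]\le1$, and Jensen's inequality gives
\[
I(\omega_i;\M_T)=\E\log\frac{\Lambda_i(T)}{\hat\Lambda_i(T)}\le\E\log\Lambda_i(T).\qquad\qed
\]

\section{Proof of Lemma~\ref{lem:Xi}}\label{app:Xi}

By the condition on the off-diagonal blocks of $B$, a feasible state in~\eqref{Xi} stays in the coordinates of the descendants of $i$. Let $\bar\tau$ be the largest finite $\tau_{ij}$. After time $\bar\tau$, the problem is a standard regulator problem for the descendants. By Assumption~\ref{ass}, its Riccati equation has a stabilizing solution~\cite{ZDG}. On $[0,\bar\tau]$ we have a finite-horizon regulator problem, with that solution as terminal weight and a piecewise constant set of available inputs. Integrating its Riccati differential equation backward and taking the $(i,i)$ block gives $\Xi_i$. The optimal trajectory is unique, linear in $\xi$, and exponentially decaying.

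To prove~\eqref{finite}, continue the trajectory after $T$ with zero input for a time $\bar\tau$, and then with the descendants' stabilizing feedback. The result is feasible for~\eqref{Xi}, and the continuation costs at most $c|x(T)|^2$.

Now let Agent $i$ act alone with gain $F_i(\Xi_i)$ on $[0,t]$, and then apply the optimal response to the state reached. This is feasible. By~\eqref{square}, its cost is
\[
\xi^\top\Xi_i\xi+\int_0^t\xi^\top e^{\bar A_i^\top s}G_ie^{\bar A_is}\xi\,ds .
\]
The integral must be nonnegative for all $t$ and $\xi$, so $G_i\succeq0$. If $\xi$ is unobservable, the integral vanishes and this trajectory is optimal. By uniqueness, $E_ie^{\bar A_is}\xi=\mathcal X_i(s)\xi$ for all $s$, and this decays. Hence $(\bar A_i,G_i)$ is detectable. \qed

\section{Proof of Lemma~\ref{lem:sdp}}\label{app:sdp}

We drop the index $i$ and put $\mathcal S=\{S\succ0:\Rr(S)\succeq0\}$. We use only that $(\sA,\sG)$ is observable and $(\sA,[\sB\ \sL])$ is stabilizable. For $S\in\mathcal S$, the definition of $r$ gives
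\begin{equation}\label{Rbound}
0\preceq\Rr(S)\preceq2r(S)\,S .
\end{equation}

\paragraph{Compactness.} The set $\{S\in\mathcal S:\tr(\sW S)\le c\}$ is bounded. Otherwise it contains a sequence with $\|S_k\|\to\infty$ and $S_k/\|S_k\|\to\bar S\ne0$. Then $\bar S\sL=0$. Dividing $\Rr(S_k)\succeq0$ by $\|S_k\|^2$ gives $\bar S\sB=0$. Dropping the quadratic term and dividing by $\|S_k\|$ gives $\sA^\top\bar S+\bar S\sA\succeq0$. It follows that $\ker\bar S$ is $\sA$-invariant and contains the ranges of $\sB$ and $\sL$. So $\sA$ is Hurwitz on the quotient by $\ker\bar S$. But $\xi^\top\bar S\xi$ is positive definite there and nondecreasing along trajectories, which is a contradiction.

Adding the constraint $r(S)\le c$ makes this set compact. Indeed, a limit point $S\succeq0$ satisfies $0\preceq\Rr(S)\preceq2cS$. If $S\xi=0$, then $\Rr(S)\xi=0$ and $\xi^\top\sG\xi=0$, so $\sG\xi=0$ and $S\sA\xi=0$. By observability, $\ker S=\{0\}$.

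\paragraph{The threshold.} By Lemma~\ref{lem:Xi}, the pairs $(\sA,\sB)$ and $(A_i,B_i)$ have the same unstable uncontrollable eigenvalues. Choose $\Pi$ of full row rank with $\Pi\sA=A_u\Pi$ and $\Pi\sB=0$, where $A_u$ has exactly these eigenvalues. For $S\in\mathcal S$, put $\Psi=S^{-1}\Rr(S)S^{-1}\succeq0$ and $Q=\Pi S^{-1}\Pi^\top$. Then $\Pi\Psi\Pi^\top\succeq A_uQ+QA_u^\top$ and $S\succeq\Pi^\top Q^{-1}\Pi$. Therefore
\[
2r(S)=\tr(\Psi S)\ge\tr(\Pi\Psi\Pi^\top Q^{-1})\ge2\tr A_u=2R^{\min}.
\]

For $\kappa>0$, let $S_\kappa\succ0$ solve $\Rr(S)=\kappa S^2$, so that $2r(S_\kappa)=\kappa\tr S_\kappa$. This is the optimal cost matrix for $\dot e=\sA e+\sB v+v'$ with running cost $e^\top\sG e+|v|^2+\kappa^{-1}|v'|^2$. Choose $K$ so that the controllable eigenvalues of $A'=\sA+\sB K$ are stable. For small $\epsilon>0$, let $X_\epsilon\succeq0$ be the stabilizing solution of
\[
(A'+\epsilon I)^\top X+X(A'+\epsilon I)=X^2.
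\]
Subtracting $X_\epsilon$ reflects the unstable eigenvalues of $A'+\epsilon I$ across the imaginary axis, so $\tr X_\epsilon\to2R^{\min}$ as $\epsilon\to0$. The feedback $v=Ke$, $v'=-X_\epsilon e$ is stabilizing and has $\int|v'|^2dt\le e(0)^\top X_\epsilon e(0)$. Hence $\limsup_{\kappa\to0}\kappa\tr S_\kappa\le\tr X_\epsilon$, and so $r(S_\kappa)\to R^{\min}$. Since $\Rr(S_\kappa)\succ0$, the program is strictly feasible for $R>R^{\min}$. Its minimum is attained by compactness.

\paragraph{Multipliers.} The feedback $v=0$, $v'=-\sqrt\kappa\,e$ shows that $S_\kappa\to0$ as $\kappa\to\infty$. Hence $\Delta(R)\to0$. Define
\begin{equation}\label{lagr}
\mathcal L_\lambda(S,\Sigma)=\tr(\sW S)+\lambda r(S)-\tr\bigl(\Sigma\,\Rr(S)\bigr).
\end{equation}
Let $S$ be optimal. By strict feasibility, there are $\lambda\ge0$ and $\Sigma\succeq0$ such that $S$ minimizes $\mathcal L_\lambda(\cdot,\Sigma)$ over positive definite matrices, $\Sigma\Rr(S)=0$, and $\lambda(r(S)-R)=0$. If $\lambda=0$, then $S$ minimizes $\tr(\sW S)$ over all of $\mathcal S$, where the infimum is zero. Since $S\succ0$, this forces $\sL=0$. \qed

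\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Cost of the proposed policy}\label{app:achieve}

Fix an agent, drop its index on the gains and reduced matrices, and suppose $\sL\ne0$. Write
\[
\Rr=\Rr(S),\qquad \sA_S=\sA-\sB\sB^\top S,\qquad A_F=A_i+B_iF,\qquad \sH=HV^\top.
\]
Then $VA_F=\sA_SV$, $H=\sH V$, and $\sH^\top\sH=\frac2\lambda\Rr$. The optimality conditions for~\eqref{program} are
\[
\sW=\tfrac\lambda2(\sB\sB^\top+S^{-1}\sG S^{-1})+\sA_S\Sigma+\Sigma\sA_S^\top,\qquad\Sigma\Rr=0,\qquad r(S)=R .
\]
Put $\sP=\frac\lambda2S^{-1}-\Sigma$. These conditions give
\begin{equation}\label{kkt}
\sP\sH^\top\sH=S^{-1}\Rr,\qquad
\sA_S\sP+\sP\sA_S^\top+\sW=\tfrac\lambda2S^{-1}\Rr S^{-1}=\sP\sH^\top\sH\sP .
\end{equation}
The matrix $\sA_c=\sA_S-S^{-1}\Rr$ satisfies
\[
\sA_c^\top S+S\sA_c=-(\sG+S\sB\sB^\top S+\Rr).
\]
An eigenvector of $\sA_c$ with eigenvalue in the closed right half-plane would be annihilated by $\sG$, $\sB^\top S$, and $\Rr$. It would then be an unobservable eigenvector of $\sA$. So $\sA_c$ is Hurwitz.

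On the invariant subspace $\ker V$, the matrix $A_F$ equals $\bar A_i$ and is Hurwitz by Lemma~\ref{lem:Xi}. In coordinates adapted to $\ker V$, the leading block of~\eqref{P} is solved by $\sP$. The other blocks are then a Sylvester equation and a Lyapunov equation with Hurwitz coefficients. So~\eqref{P} has a solution with $VPV^\top=\sP$, and the block-triangular matrix $A_F-\Gamma H$ is Hurwitz.

Under~\eqref{policy}, we have
\begin{align*}
de_i&=(A_F-\Gamma H)e_i\,dt+L_i\,d\nu_i-\Gamma\,d\beta_i,\\
\bar x(t)&=\sum_i\Bigl(E_ie_i(t)+\int_0^t\mathcal X_i(t-s)\Gamma_i\,dm_i(s)\Bigr).
\end{align*}
The terms for different $i$ are independent. They are outputs of exponentially stable systems driven by white noise. So the policy is admissible, and we may compute its cost and power in steady state.

By~\eqref{P}, the stationary covariance of $e_i$ is $P$. The channel constraint holds, since
\[
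\tfrac12\E|\theta_i|^2=\tfrac12\tr(\sP\sH^\top\sH)=r(S)=R.
\]
For $s<t$, the cross-covariance density of $e_i(t)$ and $dm_i(s)$ is $e^{(A_F-\Gamma H)(t-s)}(PH^\top-\Gamma)=0$. Hence $e_i(t)$ is independent of the past of $m_i$, and $m_i$ is a standard Brownian motion. The contribution of Agent $i$ to $\E|C\bar x+Du|^2$ is therefore
\[
\tr\bigl((C_i+D_iF)P(C_i+D_iF)^\top\bigr)+\tr(\Gamma^\top\Xi_i\Gamma).
\]
By~\eqref{square} and~\eqref{P}, the first term equals $\tr(\Ric_i(X)P)+\tr(X(W_i-\Gamma\Gamma^\top))$. The sum is thus
\[
\tr(XW_i)+\tr(\Rr\sP)-\tr(S\sP\sH^\top\sH\sP)=\tr(XW_i)=\tr(\Xi_iW_i)+\Delta_i(R),
\]
where we used~\eqref{kkt}. If $\sL$ is zero or empty, then $A_F$ is Hurwitz, $\Ric_i(X)=0$, $\Gamma=0$, and the same value results. The filter error adds $\tr(CYC^\top)$, which gives~\eqref{Jstar}.

\subsection{Splitting the cost of an arbitrary policy}

Fix any admissible policy. A hat on a signal at time $t$ denotes conditional expectation given $\M_t$, and we write $\hat x$ for that of $\bar x$. Define
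\[
b=A\bar x+Bu,\qquad e=\bar x-\hat x,\qquad\tilde u=u-\hat u,\qquad
v_i=(D_i^\top D_i)^{1/2}\bigl(\tilde u_i-F_i(\Xi_i)e_i\bigr).
\]
Remote inputs have $\tilde u_j=0$, so $b_i-\hat b_i=A_ie_i+B_i\tilde u_i$.

\begin{lem}\label{lem:split}
There is a constant $c'$ such that, for all $T$,
\[
\int_0^T\E|z|^2dt\ge TJ_\infty+\sum_i\int_0^T\E\bigl[|v_i|^2+e_i^\top G_ie_i\bigr]dt-c'\,\E|x(T)|^2 .
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:cut}(i), the pairs $(e_i,\tilde u_i)$ are independent and centered given $\M_t$. With Lemma~\ref{lem:cut}(iii), this gives
\begin{equation}\label{orth}
\E|z|^2=\tr(CYC^\top)+\E|C\hat x+D\hat u|^2+\sum_i\E|C_ie_i+D_i\tilde u_i|^2 .
\end{equation}
We bound the middle term using the process $\mu(t)=\hat x(t)-\int_0^t\hat b\,ds$.

\emph{Step 1: increments of $\mu$ cannot be anticipated.} Let $\bt$ be a cut with $t_i\le s\le s'$. We claim that
\begin{equation}\label{cone}
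\E[\mu_i(s')-\mu_i(s)\mid\M_{\bt}]=0 .
\end{equation}
For $t\ge s$, the cut $\bt'=\bt\vee\mathbf c(i,t)$ has $i$th entry $t$. If $U$ is integrable and $\mathcal I^i_t$-measurable, Lemma~\ref{lem:cut}(i) gives
\[
\E[U\mid\M_{\bt'}]=\E[U\mid\M^i_t]=\E[U\mid\M_t].
\]
Hence $U$ and $\E[U\mid\M_t]$ have the same conditional expectation given $\M_{\bt}$. Apply this to $\bar x_i(s)$, $\bar x_i(s')$, and $b_i(t)$. By~\eqref{kalman}, the left side of~\eqref{cone} equals $\E[L_i(\nu_i(s')-\nu_i(s))\mid\M_{\bt}]$, which is zero by Lemma~\ref{lem:cut}(ii).

Taking $\bt=s\mathbf1$ shows that $\mu$ is a square-integrable $(\M_t)$-martingale. It is right-continuous in mean square. Taking $\bt=\mathbf c(j,t)$ shows that $\hat u_j(t)$, which is $\M^j_t$-measurable, is orthogonal to all increments of $\mu_i$ after time $(t-\tau_{ij})^+$.

\emph{Step 2: second moments.} Subtracting the second-moment equation of $\hat x$ from that of $\bar x$ gives
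\begin{equation}\label{moments}
\E[\mu\mu^\top](T)=TLL^\top+\int_0^T\E\bigl[(b-\hat b)e^\top+e(b-\hat b)^\top\bigr]dt-\E[ee^\top](T).
\end{equation}
The right side is block-diagonal by conditional independence. So the martingales $\mu_i$ have mutually uncorrelated increments. Write $d\,\E[\mu_i\mu_i^\top]=\Theta_i\Theta_i^\top d\rho$ on $(0,T]$, where $d\rho=d\,\E|\mu|^2$.

\emph{Step 3: projection.} The integrals $\sum_i\int f_i^\top d\mu_i$ with deterministic $f_i$ form a subspace of $L^2(\mathbb P)$. The map $f\mapsto(f_i^\top\Theta_i)_i$ embeds it isometrically in $L^2(\rho)$. Project onto this subspace and apply the isometry, coordinate by coordinate. The resulting linear contraction sends $\mu(t)$ to $(E_i\Theta_i(s)1_{s\le t})_i$. Denote the images of $\hat x(t)$ and $\hat u(t)$ by $(x^i(t,s))_i$ and $(u^i(t,s))_i$, choosing jointly measurable versions.

For $\rho$-almost every $s$, the equation $\hat x(t)=\int_0^t(A\hat x+B\hat u)\,dt'+\mu(t)$ becomes
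\[
x^i(t,s)=\int_0^t\bigl(Ax^i(t',s)+Bu^i(t',s)\bigr)dt'+E_i\Theta_i(s)1_{s\le t},
\]
for almost every $t$ and for $t=T$. By Step 1, the $j$th block row of $u^i(t,s)$ vanishes for $t<s+\tau_{ij}$. Each column is therefore a trajectory that starts at time $s$ and obeys the constraints in~\eqref{Xi}. Apply~\eqref{finite} to each column, integrate against $\rho$, and use the contraction property. We obtain
\[
\int_0^T\E|C\hat x+D\hat u|^2dt+c\,\E|\hat x(T)|^2\ge\sum_i\tr\bigl(\Xi_i\,\E[\mu_i\mu_i^\top](T)\bigr).
\]
Substitute~\eqref{moments} and combine with~\eqref{orth}, using~\eqref{square} with $X=\Xi_i$. The terminal terms are bounded as claimed, because $\E|\hat x|^2+\E|e|^2\le\E|x|^2$.
\end{proof}

\subsection{The entropy inequality}

Fix an agent and drop its index. Put $\chi=V\bar x_i$, $\varepsilon=Ve_i$, and $\mathsf b=Vb_i$. Then
\[
d\chi=\mathsf b\,dt+\sL\,d\nu_i,\qquad\mathsf b-\hat{\mathsf b}=\sA\varepsilon+\sB v,\qquad e_i^\top G_ie_i=\varepsilon^\top\sG\varepsilon .
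\]

\begin{lem}\label{lem:entropy}
For every $\lambda>0$ and $\Sigma\succ0$,
\[
\int_0^T\E\bigl[|v|^2+\varepsilon^\top\sG\varepsilon\bigr]dt+\lambda I(\omega_i;\M_T)\ge T\inf_{S\succ0}\mathcal L_\lambda(S,\Sigma)-\frac\lambda2\,\E\bigl[\varepsilon(T)^\top\Sigma^{-1}\varepsilon(T)\bigr].
\]
\end{lem}
\begin{proof}
Let $Z\sim\mathcal N(0,\Sigma)$ be independent of everything else, with density $\gamma$, and put $\zeta_t=\chi(t)+Z$. Take a uniform partition $(t_k)$ of $[0,T]$. For $t\in[t_k,t_{k+1}]$, let $p_t$ be the conditional density of $\zeta_t$ given $\M_{t_k}$. Define the score and its covariance by
\[
\sigma_t=\nabla\log p_t(\zeta_t)=-\Sigma^{-1}\E[Z\mid\zeta_t,\M_{t_k}],\qquad\Phi_t=\E[\sigma_t\sigma_t^\top]\preceq\Sigma^{-1}.
\]

\emph{Step 1: growth of entropy.} By Lemma~\ref{lem:cut}(ii), $\nu_i$ remains a Brownian motion after $t_k$ when we condition on $\M_{t_k}$. It\^o's formula gives $\partial_tp=-\operatorname{div}q$, where
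\[
q_t(\zeta)=\E[\mathsf b\,\gamma(\zeta-\chi(t))\mid\M_{t_k}]-\tfrac12\sW\nabla p_t(\zeta).
\]
Derivatives of $\gamma$ are polynomials times $\gamma$. So $\partial_tp/p$, $q/p$, and $\nabla p/p$ are conditional expectations of square-integrable variables, and they lie in $L^2(p\,d\zeta\,dt)$. The same is true of $\log p$, since $p_t$ is bounded and has bounded second moments. We may therefore differentiate $-\int p\log p$ under the integral and integrate by parts. Averaging over the conditioning gives
\begin{equation}\label{debruijn}
\Ent(\zeta_{t_{k+1}}\mid\M_{t_k})-\Ent(\zeta_{t_k}\mid\M_{t_k})=\int_{t_k}^{t_{k+1}}g_t\,dt,\qquad g_t=-\E[\sigma_t^\top\mathsf b]+\tfrac12\tr(\sW\Phi_t).
\end{equation}

\emph{Step 2: loss of entropy.} Put $\delta_k=\int_{t_k}^{t_{k+1}}\mathsf b\,dt$. The variable $\chi(t_{k+1})-\delta_k$ is a function of $\omega_i$ and $\M_{t_k}$. Hence
\begin{align*}
I(\zeta_{t_{k+1}};\M_{t_{k+1}}\mid\M_{t_k})
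&\le I(\omega_i;\M_{t_{k+1}}\mid\M_{t_k})+I(\delta_k+Z;\M_{t_{k+1}}\mid\omega_i,\M_{t_k})\\
&\le I(\omega_i;\M_{t_{k+1}}\mid\M_{t_k})+\tfrac12\E[\delta_k^\top\Sigma^{-1}\delta_k],
\end{align*}
where the last step is the usual bound for a Gaussian channel with input $\delta_k$. The left side is the drop in the conditional entropy of $\zeta_{t_{k+1}}$ when $\M_{t_k}$ is replaced by $\M_{t_{k+1}}$. Also, $\sum_k\E|\delta_k|^2\to0$ as the mesh tends to zero. Sum over $k$ and use~\eqref{debruijn}. Since $\zeta_0=Z$, and
\[
\Ent(\zeta_T\mid\M_T)-\Ent(Z)\le\tfrac12\log\det\bigl(I+\Sigma^{-1}\E[\varepsilon\varepsilon^\top](T)\bigr),
\]
we obtain
\begin{equation}\label{balance}
\int_0^Tg_t\,dt\le I(\omega_i;\M_T)+\tfrac12\E\bigl[\varepsilon(T)^\top\Sigma^{-1}\varepsilon(T)\bigr]+o(1).
\end{equation}

\emph{Step 3: a bound at each time.} Put $\varepsilon'=\chi-\E[\chi\mid\M_{t_k}]$, and define $d$ by
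\[
\mathsf b-\E[\mathsf b\mid\M_{t_k}]=\sA\varepsilon'+\sB v+d .
\]
The completed filtration $(\M_t)$ is left-continuous at all but countably many times, because $L^2(\mathbb P)$ is separable. By martingale and dominated convergence, $\varepsilon'\to\varepsilon$ and $d\to0$ in $L^2(dt\times\mathbb P)$ as the mesh tends to zero.

We omit the index $t$. Integration by parts and the formula for $\sigma$ give
\[
\E[\sigma\mid\M_{t_k}]=0,\qquad\E[(\varepsilon'+Z)\sigma^\top]=-I,\qquad\E[Z\sigma^\top]=-\Sigma\Phi .
\]
We draw three consequences. First, $\E[\varepsilon'\sigma^\top]=\Sigma\Phi-I$, so
\begin{equation}\label{one}
-\E[\sigma^\top\sA\varepsilon']=\tr\sA-\tr(\sA\Sigma\Phi).
\end{equation}
Second, the joint covariance of $\varepsilon'+Z$ and $\sigma$ is positive semidefinite. This gives $\Phi\succ0$ and the Cram\'er--Rao bound $\E[\varepsilon'\varepsilon'^\top]+\Sigma\succeq\Phi^{-1}$. So
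\begin{equation}\label{two}
\E[\varepsilon'^\top\sG\varepsilon']\ge\tr(\sG\Phi^{-1})-\tr(\sG\Sigma).
\end{equation}
Third, $v$ is independent of $Z$, so $\E[\sigma^\top\sB v]=\E[(\sigma+\Phi Z)^\top\sB v]$. The covariance of $\sigma+\Phi Z$ is $\Phi-\Phi\Sigma\Phi$. Completing the square gives
\begin{equation}\label{three}
\E|v|^2-\lambda\E[\sigma^\top\sB v]\ge-\tfrac{\lambda^2}4\tr\bigl(\sB^\top(\Phi-\Phi\Sigma\Phi)\sB\bigr).
\end{equation}

Put $S=\frac\lambda2\Phi$. Combining~\eqref{one}--\eqref{three} with the definition of $g$, we get
\begin{align*}
&\E\bigl[|v|^2+\varepsilon'^\top\sG\varepsilon'\bigr]+\lambda g+\lambda\E[\sigma^\top d]\\
&\quad\ge\tr(\sW S)+\lambda\Bigl(\tr\sA-\tfrac12\tr(\sB^\top S\sB)+\tfrac12\tr(\sG S^{-1})\Bigr)
-\tr\Bigl(\Sigma\bigl(\sA^\top S+S\sA-S\sB\sB^\top S+\sG\bigr)\Bigr).
\end{align*}
The right side is $\mathcal L_\lambda(S,\Sigma)$. Integrate over $[0,T]$, apply~\eqref{balance}, and let the mesh tend to zero. The term containing $d$ vanishes in the limit because $\Phi\preceq\Sigma^{-1}$.
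\end{proof}

\subsection{Proof of optimality}

For $\lambda>0$, put $f(S)=\tr(\sW S)+\lambda r(S)$ and $\psi(\lambda)=\min_{\mathcal S}f$. We first show that
\begin{equation}\label{dual}
\sup_{\Sigma\succ0}\ \inf_{S\succ0}\mathcal L_\lambda(S,\Sigma)\ge\psi(\lambda).
\end{equation}
By Appendix~\ref{app:sdp}, the convex function $f$ has compact sublevel sets on $\mathcal S$, so it grows at least linearly there. For $\epsilon>0$, the function $f(S)-\epsilon\log\det\Rr(S)$ therefore attains its minimum at some $S'$ with $\Rr(S')\succ0$. Put $\Sigma=\epsilon\Rr(S')^{-1}$. Then $S'$ is a stationary point of the convex function $\mathcal L_\lambda(\cdot,\Sigma)$. Its minimum is thus $f(S')-\epsilon\dim\sA\ge\psi(\lambda)-\epsilon\dim\sA$. This proves~\eqref{dual}.

Now take an admissible policy with information rates at most $R_i$. Combine Lemmas~\ref{lem:split} and~\ref{lem:entropy}, divide by $T$, and let $T\to\infty$. The terminal terms vanish because $\E|x(T)|^2=o(T)$. By~\eqref{dual}, for all $\lambda_i>0$,
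\[
J\ge J_\infty+\sum_i\bigl(\psi_i(\lambda_i)-\lambda_iR_i\bigr).
\]
Suppose all $R_i>R_i^{\min}$. If $\sL_i\ne0$, take for $\lambda_i$ the multiplier from Lemma~\ref{lem:sdp}. Then $\psi_i(\lambda_i)-\lambda_iR_i=\Delta_i(R_i)$. Otherwise $\Delta_i(R_i)=0$, and we let $\lambda_i\to0$. This shows that $J\ge J^\star$.

If some $R_i<R_i^{\min}$, then $\psi_i(\lambda_i)-\lambda_iR_i\ge\lambda_i(R_i^{\min}-R_i)$. Letting $\lambda_i\to\infty$ gives $J=\infty$. \qed

\section{Proof of Theorem~\ref{thm:packets}}\label{app:packets}

We use the one-shot channel simulation theorem of Li and El Gamal~\cite{LE}. Let $(\mathsf x,\mathsf y)$ be a pair of random variables with finite mutual information $\ell$, in bits. There is a shared seed, independent of $\mathsf x$, and a prefix-free encoding of $\mathsf x$ with the following properties. Its mean length is at most $\ell+\log_2(1+\ell)+5$. From the word and the seed, a receiver produces an output whose joint law with $\mathsf x$ is that of $(\mathsf x,\mathsf y)$.

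Fix an agent and keep the notation of Appendix~\ref{app:achieve}. The agent handles each innovation alone for a time $h$, by applying the input $Fx^a$, where
\[
x^a(t)=\int_{(t-h)^+}^te^{A_F(t-s)}L_i\,d\nu_i(s).
\]
Put $L'=e^{A_Fh}L_i$ and $\nu'(t)=\nu_i((t-h)^+)$. Then
\[
dx^a=A_Fx^a\,dt+L_i\,d\nu_i-L'\,d\nu'.
\]
So the rest of the state is driven by $L'd\nu'$. From time $h$ on, we control it by the policy~\eqref{policy} designed for $L'$ in place of $L_i$, at the same rate $R$. That design exists. Indeed, $VL'=e^{\sA_Sh}\sL$, and the reachable subspace of $(\sA,[\sB\ VL'])$ equals that of $(\sA,[\sB\ \sL])$, since both are $\sA_S$-invariant. The feasible set of~\eqref{program} is unchanged, so this part contributes at most $\tr(L'^\top XL')$ to the cost.

At each time, the two parts depend on disjoint increments of the noise, so their costs add. Put $W(s)=e^{A_Fs}W_ie^{A_F^\top s}$ and $\sW(s)=VW(s)V^\top$. By~\eqref{square}, the total is at most
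\[
\int_0^h\|(C_i+D_iF)e^{A_Fs}L_i\|_F^2\,ds+\tr(XW(h))=\tr(XW_i)+\int_0^h\tr(\Rr\,\sW(s))\,ds .
\]
We have $\sA_S^\top S+S\sA_S\preceq\Rr\preceq2RS$ by~\eqref{Rbound}. Hence $\tr(S\sW(s))\le e^{2Rs}\Delta_i(R)$, and the last integral is at most $(e^{2Rh}-1)\Delta_i(R)$. The total is at most $\tr(\Xi_iW_i)+e^{2Rh}\Delta_i(R)$.

It remains to replace the Gaussian channel by packets. At time $kh$, the agent knows its encoder state and the increments of $\nu'$ on $[kh,(k+1)h]$. Call this pair $\mathsf x_k$, and let $\mathsf y_k$ be the increments of the channel output on the same interval. The conditional law of $\mathsf y_k$, given $\mathsf x_k$ and the past, depends only on $\mathsf x_k$. Comparing it with Wiener measure gives
\[
I(\mathsf x_k;\mathsf y_k)\le\tfrac12\E\int_{kh}^{(k+1)h}|\theta|^2dt\le Rh,
\]
because the encoder starts from zero and its covariance never exceeds the stationary one. Apply the simulation theorem with a fresh seed for each $k$, and send the word at time $kh$. Every listener, including the sender, then has the simulated output by the time it is needed. The joint law of all signals is unchanged, which proves the first claim.

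For $\ell_i=\frac12$, we have $e^{2R_ih_i}=2$, and the mean packet length is at most $5.5+\log_2 1.5<13\ell_i$. Applying this at the rates $R_i/13$ gives the upper bound on $J_{\rm pkt}$. The lower bound follows from Lemma~\ref{lem:channels} and Theorem~\ref{thm:main}. \qed

\section{Proof of Corollary~\ref{cor:high}}\label{app:high}

Put $\alpha=\|\sG^{1/2}\sL\|_*=\|G_i^{1/2}L_i\|_*$. For the optimal $S$ at rate $R$,
\[
\|\Rr(S)^{1/2}\sL\|_*^2\le\|\Rr(S)^{1/2}S^{-1/2}\|_F^2\,\|S^{1/2}\sL\|_F^2\le2R\,\Delta(R).
\]
As $R\to\infty$, we have $\tr(\sW S)\to0$, and $S$ stays bounded by Appendix~\ref{app:sdp}. Hence $S\sL\to0$ and $\sL^\top\Rr(S)\sL\to\sL^\top\sG\sL$. The left side therefore tends to $\alpha^2$.

For the upper bound, fix $\epsilon>0$ and put $\Psi=\sW+\epsilon I$. Let $S\succ0$ solve $\Rr(S)=\kappa^2S\Psi S$. Then $\bar S=\kappa S$ satisfies
\[
\bar S\Psi\bar S=\sG+\kappa^{-1}(\sA^\top\bar S+\bar S\sA)-\kappa^{-2}\bar S\sB\sB^\top\bar S .
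\]
So $\bar S$ is bounded as $\kappa\to\infty$, and it tends to the unique positive semidefinite solution of $\bar S\Psi\bar S=\sG$. Thus $\tr(\Psi\bar S)\to\alpha_\epsilon=\|\sG^{1/2}\Psi^{1/2}\|_*$. It follows that
\[
2r(S)=\kappa(\alpha_\epsilon+o(1)),\qquad\tr(\sW S)\le\kappa^{-1}(\alpha_\epsilon+o(1)).
\]
The choice $\kappa=2R/(\alpha_\epsilon+\epsilon)$ is feasible for large $R$, so $\limsup2R\,\Delta(R)\le\alpha_\epsilon(\alpha_\epsilon+\epsilon)$. Let $\epsilon\to0$. \qed

\end{document}
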